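\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bg}{\mathbf g}
\newcommand{\bI}{\mathbf I}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bX}{\mathbf X}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{On the staggered auto-correlation of the Sherrington-Kirkpatrick model in and out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the staggered auto-correlation of the Sherrington-Kirkpatrick model is controlled by the free energy alone. For any distribution of configurations, or of pairs of configurations, its mean square distance from an explicit functional of the Parisi solution is at most a constant times the excess free energy per spin. This holds at all temperatures and fields, and the exponent is optimal. At zero temperature, any two near ground states have a staggered overlap that depends only on their overlap.

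The equality of the dynamical and static staggered distributions had been derived near the critical temperature from an ansatz for the ageing solution. It follows here for every dynamics whose one-time and two-time free energies relax. Whether a quench has this property is left open.

The proof inserts the resolvent of the couplings as a source in Guerra's interpolation, and uses the remainder of the interpolation to close the equation for that source.
\end{abstract}

\section{Introduction}

The equilibrium of the Sherrington-Kirkpatrick (SK) model is by now well understood. Its free energy is given by Parisi's formula \cite{Pa,Gu,Ta}. The function $x(q)$ that optimises this formula breaks replica symmetry continuously throughout the zero-field glass phase \cite{Lo,Ch}, and it describes the overlaps of Gibbs samples \cite{ArLo}.

A reversible dynamics reaches the Gibbs measure if time goes to infinity before the size $N$. A quench is observed in the opposite order,
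\begin{equation}
\lim_{t\to\infty}\;\lim_{N\to\infty}\;, \label{lim}
\end{equation}
in which the system is expected to age for ever \cite{CuKu}.

The two situations can be compared through the staggered auto-correlation $g(\lambda;t_1,t_2)$, which resolves the overlap of the configurations at two times over the eigenvectors of the coupling matrix. Its equilibrium value was obtained, without proof, in Refs.~\cite{DaSo,MePa}. Baldassarri, Cugliandolo, Kurchan and Parisi \cite{BCKP} found that in the limit (\ref{lim}) it coincides with the static function. This holds at equal times, and also at widely separated times if one compares with two equilibrium states having the same overlap. Their derivation rests on the ageing solution of Ref.~\cite{CuKu}, obtained in zero field slightly below the critical temperature. That solution remains unproved, and the loss of memory which it assumes has been questioned on numerical grounds \cite{Be}.

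The purpose of this paper is to prove that the coincidence requires no ageing ansatz. We show that:

{\it i.} At every temperature and field, any distribution of one or two configurations obeys
\[
\text{(mean square distance from the static staggered distribution)}\;\le\;\text{const}\cdot\Delta+o(1),
\]
where $\Delta$ is its excess free energy per spin (Theorem~\ref{t1}).

{\it ii.} At zero temperature the static formula holds for \emph{all} pairs of near ground states, however they were found (Theorems~\ref{t2} and \ref{t3}).

{\it iii.} The conclusion of Ref.~\cite{BCKP} on the auto-correlation therefore holds, run by run, for any dynamics whose excess free energy tends to zero. For an annealing in zero field, reaching the ground-state energy is both necessary and sufficient.

\medskip

We work with Ising spins $\sigma\in\{-1,1\}^N$ and the Hamiltonian
\begin{equation}
H(\sigma)=-\frac12\,\sigma\cdot J\sigma-h\sum_i\sigma_i .
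\end{equation}
The matrix $J$ is symmetric, with independent centred Gaussian entries of variance $(1+\delta_{ij})/N$. An overline denotes the mean over $J$.

\medskip

The idea that relaxation of the free energy should fix dynamical order parameters is due to Franz, Mézard, Parisi and Peliti \cite{FMPP}, who require it for a family of perturbed Hamiltonians. Here only the SK Hamiltonian is involved. The closest rigorous work is that of Aronow and Lopatto \cite{ArLo}. They identify the overlaps of Gibbs samples, and on the way they obtain exponential estimates for site averages of spin products by adding sources to an interpolation. A staggered observable depends on $J$ as well as on the spins, so it is not of that kind. Nor does information on typical samples suffice, since a relaxing system may occupy a set of very small Gibbs weight.

The argument has two steps. First, we switch on a staggered source gradually along Guerra's interpolation \cite{Gu}, using for pairs the coupled-replica parameters of Refs.~\cite{FPV,Ta}. Second, we compute the effect of the source by a Gaussian integration by parts, a resolvent version of the Chebyshev recursion of Refs.~\cite{MePa,BCKP}. The new point is that the error in the second step is bounded by the square root of Guerra's remainder. The remainder has a favourable sign, so it absorbs this error.

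Section~\ref{s2} defines the staggered distributions. Section~\ref{s3} sets up the interpolation and the algebra of the order parameter. Section~\ref{s4} proves the main inequality. Sections~\ref{s5} and \ref{s6} apply it to zero temperature and to the dynamics, and Section~\ref{s7} discusses what remains open. Three computations are deferred to the Appendices.

\section{Staggered distribution functions}\label{s2}

Let $\sigma_\lambda$ be the component of $\sigma$ along the normalised eigenvector of $J$ with eigenvalue $\lambda$. The staggered distribution of two configurations is the signed measure
\begin{equation}
\nu_{\sigma\tau}=\frac1N\sum_\lambda\sigma_\lambda\tau_\lambda\,\delta_\lambda .
\end{equation}
Its total mass is the overlap $q_{\sigma\tau}=\sigma\cdot\tau/N$. For $\sigma=\sigma(t_1)$ and $\tau=\sigma(t_2)$, its average is the quantity $\rho(\lambda)g(\lambda;t_1,t_2)\,d\lambda$ of Ref.~\cite{BCKP}, where $\rho(\lambda)=\sqrt{4-\lambda^2}/2\pi$.

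We use the Stieltjes transform $\hat\nu(z)=\int\nu(d\lambda)/(z-\lambda)$, so that
\[
\hat\nu_{\sigma\tau}(z)=\frac1N\,\sigma\cdot\Gamma\tau,\qquad \Gamma=(z-J)^{-1}.
\]
Throughout, $|z|\le4$ and $\eta=\operatorname{Im}z>0$. The letter $C$ stands for a quantity $C_0\eta^{-c_0}$, with absolute constants $C_0,c_0$ that may change from line to line. We write $C_\beta$ when $C_0$ may depend on $\beta$. In statements not involving $z$, these are plain constants.

The transform $m=m(z)$ of $\rho$ satisfies
\begin{equation}
m+1/m=z,\qquad |m|<1,\qquad \operatorname{Im}(1/m)\ge\eta. \label{m}
\end{equation}

\subsection{Distance and excess free energy}

Let $d(\nu,\nu')$ be the supremum of $|\int\phi\,d(\nu-\nu')|$ over functions $\phi$ supported in $[-3,3]$ whose derivatives of order $0,\dots,k_0$ are bounded by one. The absolute integer $k_0$ is fixed in Section~\ref{s4}. The spectrum of $J$ lies in $[-5/2,5/2]$ with probability tending to one, so convergence in $d$ amounts to weak convergence. The Helffer-Sj\"ostrand formula \cite{Da} gives
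\begin{equation}
d(\nu,\nu')\le\text{const}\int_{|z|\le4,\ \eta>0}\eta^{k_0-1}\,|\hat\nu(z)-\hat\nu'(z)|\;d^2z . \label{hs}
\end{equation}

We treat $n=1$ and $n=2$ copies together. For $n=1$ put $\tau=\sigma$ and $H^{(1)}=H(\sigma)$. For $n=2$ put $H^{(2)}=H(\sigma)+H(\tau)$. Let $\pi$ be any probability distribution of the $n$ copies, depending measurably on $J$, and let $\mathcal S(\pi)$ be its entropy. Its excess free energy per spin, in units of $T=1/\beta$, is
\begin{equation}
\Delta(\pi)=n\,p+\frac1N\,\ov{\beta\,\pi(H^{(n)})-\mathcal S(\pi)},\qquad p=\lim_{N\to\infty}\frac1N\,\ov{\log Z_N}. \label{delta}
\end{equation}
It equals the mean relative entropy per spin with respect to $n$ independent Gibbs samples, plus $n(p-\ov{\log Z_N}/N)$. The last term is non-negative \cite{Gu} and tends to zero.

\subsection{The equilibrium distribution}

For a distribution function $x$ on $[0,1]$, let $\Phi(u,v)$ solve
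\[
\partial_u\Phi=-\frac{\beta^2}2\left(\Phi''+x(u)\,\Phi'^2\right),\qquad \Phi(1,v)=\log2\cosh v,
\]
where primes denote derivatives in $v$. Set
\[
\mathcal P(x)=\Phi(0,\beta h)-\frac{\beta^2}2\int_0^1u\,x(u)\,du .
\]
We quote two facts.

The first is the Parisi formula. One has $p=\min\mathcal P$, the functional is continuous in $L^1$, and the minimiser is unique \cite{Gu,Ta,AuCh}. From now on $x$ denotes this minimiser.

The second is the optimality condition \cite[Proposition 1]{WKC}. Let $dX=\beta^2x(u)\Phi'(u,X)\,du+\beta\,dB$, with $B$ a Brownian motion and $X_0=\beta h$. At each point $u$ of the support of $dx$,
\begin{equation}
\E\,\Phi'(u,X_u)^2=u,\qquad \beta^2\,\E\,\Phi''(u,X_u)^2\le1. \label{opt}
\end{equation}

The solution enters through the function
\begin{equation}
a(u)=\beta\int_u^1x(u')\,du' .
\end{equation}
It satisfies $a(0)\le1$ and $a(u)<1$ for $u>0$. To see this, let $q_m$ be the bottom of the support. It\^o's formula gives $d\,\E\Phi''=-x\,d\,\E\Phi'^2$, and $\Phi''=1-\Phi'^2$ at $u=1$. With (\ref{opt}) this yields
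\[
\E\,\Phi''(q_m,X_{q_m})=1-\int u\,dx(u)=a(0)/\beta ,
\]
so $a(0)\le1$ by Jensen's inequality. If $q_m>0$ the inequality is strict, since $X_{q_m}$ is Gaussian and $\Phi''$ is not constant. If $q_m=0$, then $a$ is strictly decreasing.

For $0\le q\le1$ define $\nu_q=\rho(\lambda)g(\lambda,q)\,d\lambda$, with
\begin{equation}
g(\lambda,q)=\int_0^q\frac{1-a(u)^2}{\left(1-\lambda a(u)+a(u)^2\right)^2}\,du, \label{g}
\end{equation}
and put $\nu_{-q}=-\nu_q$. We shall see in (\ref{fQ}) that this is the entry at overlap $q$ of the replica matrix $Q(1-\beta\lambda Q+\beta^2Q^2)^{-1}$. It is thus the static function of Refs.~\cite{MePa,BCKP}.

The integrand of (\ref{g}) equals $\sum_k(k+1)a^kS_k(\lambda)$, where $S_k$ are the Chebyshev polynomials orthonormal for $\rho$. Since $(z-\lambda)^{-1}=\sum_km^{k+1}S_k(\lambda)$, we get
\begin{equation}
\int S_k\,d\nu_q=(k+1)\int_0^qa(u)^k\,du,\qquad \hat\nu_q(z)=\int_0^q\frac{m\,du}{(1-a(u)\,m)^2}. \label{mom}
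\end{equation}

\section{Interpolation and functions of $\bQ$}\label{s3}

\subsection{The interpolating system}

Fix $z$ and $\theta\in\{\pm1,\pm i\}$. For $n=1$ set $q=1$ and
\[
V=\sigma/\sqrt N,\qquad\Lambda(u)=u,\qquad\zeta=x,\qquad W=\theta .
\]
For $n=2$ we restrict to pairs with a given overlap $q$. Changing $\tau$ into $-\tau$, we may take $q\ge0$, provided the field on $\tau$ is allowed to be $\pm h$. We then set
\[
V=\frac{(\sigma+\tau,\ \sigma-\tau)}{\sqrt{2N}},\qquad
\Lambda(u)=\diag\big(u+\min(u,q),\ u-\min(u,q)\big),\qquad
W=\frac\theta2\diag(1,-1),
\]
with $\zeta=x/2$ on $[0,q)$ and $\zeta=x$ on $[q,1]$.

In both cases $V$ is an $N\times n$ matrix, $V^TV=\Lambda(1)$, and $\Tr WV^T\Gamma V=\theta\hat\nu_{\sigma\tau}$. Let $\chi(u)=\int_u^1\zeta\,d\Lambda$. Then $\beta\chi(u)$ equals $a(u)$ for $n=1$, and $\diag\big(a(u),a(\max(u,q))\big)$ for $n=2$.

Our aim is to bound the mean of
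\begin{equation}
F(q,\theta,\epsilon)=\frac1N\log\sum_{q_{\sigma\tau}=q}\exp\left[-\beta H^{(n)}+\epsilon N\re\,\theta(\hat\nu_{\sigma\tau}-\hat\nu_q)\right],\qquad0\le\epsilon\le1. \label{F}
\end{equation}

We first replace $x$ by a step function, equal to $x_j$ on $[u_j,u_{j+1})$, where
\[
0=u_0\le\dots\le u_K\le u_{K+1}=1,\qquad 0<x_0<\dots<x_K=1 .
\]
For $n=2$ we take $q=u_l$ for some $l\le K$. Then $\zeta_j=x_j/2$ for $j<l$, and $\zeta_j=x_j$ otherwise. We may suppose $a(0)\le2$, and we define $\hat\nu_q$ by (\ref{mom}). No constant below depends on $K$, and $\mathcal P$ and $\hat\nu_q$ are continuous in $x$. The final bounds therefore pass to the minimiser at fixed $N$.

Let $(w_\alpha)$, $\alpha\in\mathbb N^K$, be the Ruelle cascade with parameters $\zeta_0,\dots,\zeta_{K-1}$ \cite{Pan}. Write $\alpha\wedge\alpha'$ for the depth of the last common vertex of two leaves. Summing independent Gaussian increments along the branches, we build two centred fields:
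\begin{itemize}
\item an $N\times n$ field $Y(\alpha)$, with independent rows of covariance $\Lambda(u_{\alpha\wedge\alpha'})$;
\item a scalar field $y(\alpha)$, of covariance $\frac12\|\Lambda(u_{\alpha\wedge\alpha'})\|^2$.
\end{itemize}
Matrix norms are Frobenius norms.

For $0\le s\le1$ put $b=\beta\sqrt s$, and give $(V,\alpha)$ the weight $w_\alpha e^{L_s}$, with
\begin{align}
L_s={}&\frac{bN}2\Tr V^TJV+b\sqrt N\,y(\alpha)+\beta\sqrt{(1-s)N}\,\Tr V^TY(\alpha)\nonumber\\
&+\beta h\sum_i(\sigma_i\pm\tau_i)+\epsilon(s)\,N\re\Tr WV^T\Gamma V . \label{L}
\end{align}
The term $\pm\tau_i$ is absent for $n=1$. The function $\epsilon(s)$ is piecewise linear and rises from $\epsilon(0)=0$ to $\epsilon(1)=\epsilon$. The matrix $J$ inside $\Gamma$ is not rescaled. We write $\la\cdot\ra$ for the average over independent replicas $(V_\ell,\alpha_\ell)$, and $\E$ for the mean over all the disorder.

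\subsection{Replica sums}

Put $k_{\ell\ell'}=\alpha_\ell\wedge\alpha_{\ell'}$ for $\ell\ne\ell'$, and $k_{\ell\ell}=K+1$. We need the $n\times n$ kernels
\[
\bR_{\ell\ell'}=V_\ell^TV_{\ell'},\qquad
\bQ_{\ell\ell'}=\Lambda(u_{k_{\ell\ell'}}),\qquad
\bD=\bR-\bQ,\qquad
\bG_{\ell\ell'}=V_\ell^T\Gamma V_{\ell'} .
\]
Note that $\bD_{\ell\ell}=0$. Guerra's remainder is
\[
\cD(s)=\E\la\|\bD_{12}\|^2\ra .
\]

In an average that already involves $r$ distinct replicas, let $\sum^*_\ell$ run over each of them with weight $1$, and over one new replica with weight $-r$. A variation $\delta L$ of the exponent then changes $\la O\ra$ by $\la O\sum_\ell^*\delta L(\ell)\ra$. Define
\begin{equation}
\tr\bX\bX'\bX''={\sum_\ell}^*\,{\sum_{\ell'}}^*\ \E\la\Tr\bX_{1\ell}\bX'_{\ell\ell'}\bX''_{\ell'1}\ra,
\end{equation}
and similarly for any number of factors.

This is a finite sum, in which a pattern with $r$ distinct replicas has weight $(-1)^{r-1}(r-1)!$. The indices may therefore be summed in any order, and $\tr$ is cyclic. A trace of at most four factors, one of which is $\bD$, is bounded by a constant times $\sqrt\cD$ times the suprema of the other factors.

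\subsection{Functions of $\bQ$}

For $0\le j\le K$ let $\bI^j_{\ell\ell'}$ be the indicator of $k_{\ell\ell'}>j$. In particular $\bI^K$ is the identity.

We use the invariance of the cascade \cite{BoSz,Pan}. At fixed $J$, and after a relabelling of the tree, the Gibbs weights of the leaves are again distributed as $(w_\alpha)$. They are independent of the relabelled Gaussian increments, whose law is invariant under automorphisms of the tree.

Let $O$ be a bounded function of $J$, of $V_1,\dots,V_r$ and of $(k_{\ell\ell'})_{\ell,\ell'\le r}$. By the invariance, its conditional mean given the positions of all replicas in the tree depends only on $(k_{\ell\ell'})_{\ell,\ell'\le r}$. The Ghirlanda-Guerra identities of the cascade \cite{Pan} thus apply to $O$, and they read
\begin{equation}
\E\Big\la O\,{\sum_\ell}^*\,\bI^j_{1\ell}\Big\ra=\zeta_j\,\E\la O\ra . \label{gg}
\end{equation}

For $i\le j$ the tree structure gives $\bI^i_{1\ell}\bI^j_{\ell2}=\bI^i_{12}\bI^j_{\ell2}$. Summing last over the index shared by two adjacent factors, we obtain, inside any trace,
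\[
\bI^i\bI^j=\bI^j\bI^i=\zeta_j\bI^i\qquad(i\le j).
\]
The kernels $\Pi_j=\bI^j/\zeta_j$ are therefore nested idempotents. With $\Pi_{-1}=0$,
\[
\bQ=\sum_j\big(\Lambda(u_{j+1})-\Lambda(u_j)\big)\bI^j=\sum_j\chi(u_j)\,(\Pi_j-\Pi_{j-1}).
\]
For a smooth function $f$ with $f(0)=0$, summation by parts gives
\[
f(\bQ)=\sum_j\zeta_j^{-1}\big[f(\chi(u_j))-f(\chi(u_{j+1}))\big]\bI^j ,
\]
that is,
\begin{equation}
f(\bQ)_{\ell\ell'}=\int_0^{u_{k_{\ell\ell'}}}f'(\chi(u))\,d\Lambda(u). \label{fQ}
\end{equation}

Define
\begin{equation}
\bA=(1/m-b\bQ)^{-1},\qquad\bg=\bA\bQ,\qquad\text{so that}\qquad\bA=m\,\bI^K+bm\,\bg . \label{A}
\end{equation}
By (\ref{m}) the inverse exists. By (\ref{fQ}), the entries of $\bg$ are bounded by $C$, and those of $\bA$ by $C(1+\beta)$. Moreover,
\begin{equation}
\partial_b\,\bg=\bg\,\bg,\qquad\tr W\bg\,\big|_{b=\beta}=\theta\,\hat\nu_q(z). \label{ric}
\end{equation}
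For $n=2$, the second identity holds because the contributions of $u>q$ cancel between the two diagonal entries.

\subsection{Two basic relations}

In Appendix A we show that
\begin{equation}
\ov F\le n\mathcal P(x)-\epsilon\re\theta\hat\nu_q+\int_0^1ds\left[-\frac{\beta^2}4\cD+\re\left(\dot\epsilon(s)\tr W\bG+\epsilon(s)\,\dot b\,\tr W\bG\bG\right)\right], \label{guerra}
\end{equation}
where dots denote derivatives in $s$.

In Appendix B we show that, for $\bX=W$, $\bX=W\bg$ or $\bX=\bG W$,
\begin{equation}
\tr\bX(\bG-\bg)=\tr\bX\bA\bD+b\,\tr\bX\bA\bD\bG+\mathcal E,\qquad|\mathcal E|\le C(1+\beta)\left(\epsilon+\frac1N\right). \label{loop}
\end{equation}

\section{Bounds for the staggered auto-correlation}\label{s4}

We abbreviate $d(\nu_{\sigma\tau},\nu_{q_{\sigma\tau}})$ to $d$.

\begin{theorem}\label{t1}
For every $\beta>0$ there is a constant $C_\beta$ such that, for all $h$, all $N\ge2$, $n=1$ or $2$, and every distribution $\pi$ of $n$ copies,
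\begin{equation}
\ov{\pi(d^2)}\le C_\beta\left(\Delta(\pi)+\sqrt{\frac{\log N}N}\right). \label{main}
\end{equation}
\end{theorem}

\begin{proof}
Take $\epsilon(s)=\epsilon s$, so that $\epsilon(s)\dot b=\epsilon b/2$ is bounded. The right-hand side of (\ref{loop}) is at most $C_\beta(\sqrt\cD+\epsilon+1/N)$ in modulus. Up to this error we have
\[
\tr W\bG\simeq\tr W\bg,\qquad
\tr W\bG\bG=\tr\bG W\bG\simeq\tr\bG W\bg=\tr W\bg\bG\simeq\tr W\bg\bg,
\]
where each of the three choices of $\bX$ has been used once.

By (\ref{ric}), the source terms in (\ref{guerra}) become the total derivative of $\epsilon(s)\re\tr W\bg$. Its integral cancels $-\epsilon\re\theta\hat\nu_q$. What is left of the integrand is at most
\[
-\frac{\beta^2}4\cD+C_\beta\,\epsilon\left(\sqrt\cD+\epsilon+\frac1N\right).
\]
We maximise this over $\cD$ and let the step function tend to the minimiser. The result is
\begin{equation}
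\ov{F(q,\theta,\epsilon)}\le np+\omega(\epsilon)+\frac{C_\beta}N,\qquad\omega(\epsilon)=C_\beta\,\epsilon^2 . \label{omega}
\end{equation}

It remains to pass from (\ref{omega}) to an arbitrary $\pi$. Put $\xi=\hat\nu_{\sigma\tau}-\hat\nu_{q_{\sigma\tau}}$, which is bounded by $C$, and
\[
\omega^*=\max_{\theta,\ 0\le\epsilon\le1}\left[\epsilon\re\theta\xi-\omega(\epsilon)\right].
\]
Restricting $\epsilon$ to multiples of $1/N$ changes $\omega^*$ by at most $C_\beta/N$. There are then at most $4(N+1)^2$ triples $(q,\theta,\epsilon)$, and
\[
\frac1N\log\sum e^{-\beta H^{(n)}+N\omega^*}\le\max_{q,\theta,\epsilon}\left[F(q,\theta,\epsilon)-\omega(\epsilon)\right]+\frac{C_\beta\log N}N ,
\]
where the sum now runs over all configurations of the $n$ copies.

Each $F$ is a Lipschitz function of $J$, with constant $\beta+C$. By Gaussian concentration, the mean of the maximum exceeds the maximum of the means by at most $C(1+\beta)\sqrt{\log N/N}$. We now apply the Gibbs inequality $\pi(O)+\mathcal S(\pi)\le\log\sum e^O$ to $O=-\beta H^{(n)}+N\omega^*$, and obtain
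\begin{equation}
\ov{\pi(\omega^*)}\le\Delta(\pi)+C_\beta\sqrt{\log N/N}. \label{dual}
\end{equation}

We may assume that the constant in $\omega$ exceeds $\sup|\xi|$. Since $\max_\theta\re\theta\xi\ge|\xi|/\sqrt2$, we then have $\omega^*\ge|\xi|^2/8C_\beta$. Hence (\ref{main}) holds with $|\xi|$ in place of $d$ and a constant $C_0(\beta)\eta^{-c_0}$. Choose $k_0>c_0$, for the exponent $c_0$ obtained here and for the one obtained in Theorem~\ref{t2}. Minkowski's inequality in (\ref{hs}) completes the proof.
\end{proof}

Three consequences concern the statics.

\begin{itemize}
\item For the Gibbs measure $\Delta\to0$, so the formula of Refs.~\cite{DaSo,MePa} holds for typical samples. More is true. With probability tending to one over $J$, the configurations, or pairs, with $d>r$ have Gibbs weight at most $\exp(-Nr^2/2C_\beta)$. Otherwise, conditioning the Gibbs measure on them would violate (\ref{main}).

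\item The exponent in (\ref{main}) is optimal. Take $h=0$, $n=1$, and let $\pi$ be the Gibbs measure at $\beta+r$, a point where $p$ is differentiable. Then $\Delta\to p(\beta)-p(\beta+r)+rp'(\beta+r)$. The first moment of $\nu_{\sigma\sigma}$ is $-2H/N$, and it is displaced by $2[p'(\beta+r)-p'(\beta)]$. At any $\beta$ with $p''(\beta)>0$, these two quantities are of order $r^2$ and $r$.

\item Reference \cite{BCKP} recovers $x$ from $g$ by analytic continuation. Equation (\ref{mom}) does so directly. The Chebyshev moments of $\nu_1$ give the moments of the monotone function $a$, hence $a$ itself, and $x=-a'/\beta$. Thus $J$ and a single configuration, drawn from any distribution with $\Delta\to0$, determine the Parisi function as $N\to\infty$.
\end{itemize}

\section{The limit of zero temperature}\label{s5}

The constant $C_\beta$ found above grows too fast to let $\beta\to\infty$. A different choice of $\epsilon(s)$ improves it, at the price of a weaker exponent.

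\begin{theorem}\label{t2}
There is an absolute constant $C$ such that, for $\beta\ge1$ and $h,N,n,\pi$ as in Theorem~\ref{t1},
\begin{equation}
\ov{\pi(d^3)}\le C\beta\left(\Delta(\pi)+\beta\sqrt{\frac{\log N}N}\right). \label{cubic}
\end{equation}
\end{theorem}

\begin{proof}
In Appendix C we show that, for $\beta\ge1$,
\begin{equation}
|\tr W(\bG-\bg)|\le C\left(\beta^{3/2}\sqrt\cD+\beta\epsilon+\frac\beta N\right),\qquad
|\tr W\bG\bG|\le C\left(\frac1\beta+\sqrt\cD\right). \label{low}
\end{equation}
Let $0<\epsilon\le1/4\beta$ and $\kappa=\sqrt{\beta\epsilon}\le1/2$. Take $\epsilon(s)=0$ up to $s=1-\kappa$, and linear afterwards.

On $[1-\kappa,1]$ we have $\dot b\le\beta$ and $\beta-b\le\beta\kappa$. By (\ref{fQ}) and $\beta\chi\le2$, we also have $|\partial_b\tr W\bg|\le C/\beta$. Hence $|\tr W\bg-\theta\hat\nu_q|\le C\kappa$ on this interval. Equations (\ref{guerra}) and (\ref{low}) give
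\begin{align*}
\ov F-n\mathcal P&\le\int_{1-\kappa}^1ds\left[-\frac{\beta^2}4\cD+\frac{C\epsilon}\kappa\left(\beta^{3/2}\sqrt\cD+\beta\epsilon+\frac\beta N+\kappa\right)\right]\\
&\le C\left(\frac{\beta\epsilon^2}\kappa+\epsilon\kappa+\frac1N\right).
\end{align*}
Thus (\ref{omega}) holds on $[0,1/4\beta]$ with $\omega(\epsilon)=C\beta^{1/2}\epsilon^{3/2}$ and an error $C/N$.

We repeat the steps leading to (\ref{dual}), with $\epsilon$ restricted to this interval. The finite-size term is now $C\beta\sqrt{\log N/N}$. Taking $C\ge\sup|\xi|$ in $\omega$, the choice $\epsilon=|\xi|^2/8C^2\beta$ is allowed and gives $\omega^*\ge|\xi|^3/(16\sqrt2\,C^2\beta)$. We conclude with (\ref{hs}) as before.
\end{proof}

Let $e_0=\lim_N\ov{\min H}/N$. Appendix C also shows that, for $\beta\ge1$ and every $h$,
\begin{equation}
\text{both $p+\beta e_0$ and the equilibrium entropy per spin are at most }\beta^{-2}\log^2(2e\beta^2). \label{ent}
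\end{equation}

We now display the temperature in $a_\beta$ and $\nu_q^\beta$. For $0\le a<1$, let $\nu^{(a)}$ be the probability measure with density $\rho(\lambda)(1-a^2)/(1-\lambda a+a^2)^2$. Its limit at $a=1$ is $\nu^{(1)}=\delta_2$. The set of near ground states is
\[
\mathcal G_\delta=\{\sigma:\ H(\sigma)\le\min H+\delta N\}.
\]

\begin{theorem}\label{t3}
For every $h$, the functions $a_\beta$ converge in $L^1$ to a function $a_\infty$ as $\beta\to\infty$. Let $\nu_q^\infty=\int_0^q\nu^{(a_\infty(u))}du$ for $q\ge0$, and $\nu^\infty_{-q}=-\nu^\infty_q$. Then
\begin{equation}
\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \ov{\max_{\sigma,\tau\in\mathcal G_\delta}d\left(\nu_{\sigma\tau},\nu^\infty_{q_{\sigma\tau}}\right)}=0 . \label{zero}
\end{equation}
\end{theorem}

\begin{proof}
Apply (\ref{cubic}) to the point mass on the worst pair in $\mathcal G_\delta$. Its entropy vanishes, so $\Delta\le2(p+\beta e_0+\beta\delta)+o(1)$. By (\ref{ent}),
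\begin{equation}
\limsup_{N\to\infty}\ \ov{\max_{\sigma,\tau\in\mathcal G_\delta}d\left(\nu_{\sigma\tau},\nu^\beta_{q_{\sigma\tau}}\right)^3}\le C\left(\beta^2\delta+\frac{\log^2(2e\beta^2)}\beta\right). \label{rate}
\end{equation}
Take $\delta=0$, with $\sigma=\tau$ a ground state. The triangle inequality shows that $\nu_1^\beta$ is a Cauchy family as $\beta\to\infty$. By (\ref{mom}), all the moments $\int_0^1a_\beta^k\,du$ converge. The $a_\beta$ are non-increasing with values in $[0,1]$, so they converge in $L^1$.

Since $\nu^{(a)}$ is continuous in $a$, it follows that $\nu_q^\beta\to\nu_q^\infty$ uniformly in $q$. Taking $\beta=\delta^{-1/3}$ in (\ref{rate}) gives (\ref{zero}).
\end{proof}

In zero field, $\beta x$ converges on $[0,1)$ to a strictly increasing function \cite{Ch}. Hence $a_\infty(u)<1$ for $u>0$, and $\nu_1^\infty$ has a density. The weight of any near ground state on the top $\kappa N$ eigenvectors therefore vanishes as $N\to\infty$, $\delta\to0$ and $\kappa\to0$. In contrast with the spherical model, there is no condensation.

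\section{Out of equilibrium relaxation}\label{s6}

Let $\sigma(t)$ be any process on the spins, with any initial condition. Let $\Delta(t)$ be the excess free energy of its law at given $J$. Let $I(t_1,t_2)$ be the mean over $J$ of the mutual information per spin between $\sigma(t_1)$ and $\sigma(t_2)$. The pair then has excess $\Delta(t_1)+\Delta(t_2)+I(t_1,t_2)$.

Write $q(t_1,t_2)$ for the auto-correlation measured on a given run, and $\E$ for the mean over runs and couplings. Theorem~\ref{t1} gives
\begin{align}
\E\,d\left(\nu_{\sigma(t)\sigma(t)},\nu_1\right)^2&\le C_\beta\,\Delta(t)+o(1), \label{one}\\
\E\,d\left(\nu_{\sigma(t_1)\sigma(t_2)},\nu_{q(t_1,t_2)}\right)^2&\le C_\beta\left[\Delta(t_1)+\Delta(t_2)+I(t_1,t_2)\right]+o(1). \label{two}
\end{align}
The terms $o(1)$ vanish as $N\to\infty$, uniformly in the times. We consider four protocols.

\begin{itemize}
\item {\it A quench.} Suppose that $\Delta(t)\to0$ in the limit (\ref{lim}). Then the equal-times staggered distribution tends to the static one. If $I(t_1,t_2)\to0$ as well, then
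\[
g(\lambda;t_1,t_2)-g\big(\lambda,q(t_1,t_2)\big)\to0
\]
in the sense of (\ref{two}). These are the two identities of Ref.~\cite{BCKP}, now at all temperatures and fields.

\item {\it A quench to low temperature.} Suppose only that the \emph{energy} tends to its equilibrium value. Entropy is non-negative, so the limiting excess of a pair is at most twice the equilibrium entropy. By (\ref{cubic}) and (\ref{ent}), $\E\,d^3\le CT\log^2(2e/T^2)$ in the limit, for all pairs of late times and any $T\le1$. No hypothesis on $I$ is needed.

\item {\it An annealing.} Suppose that the energy per spin tends to $e_0$. Applying (\ref{cubic}) and (\ref{ent}) and then letting $\beta\to\infty$, we find that the staggered distribution tends to $\nu^\infty_{q(t_1,t_2)}$ at all pairs of late times. In zero field the converse holds, because the energy is determined by the first moment of $\nu_{\sigma\sigma}$. The hypothesis can be met from a random start. Montanari's iteration \cite{Mo}, whose assumption is verified by Ref.~\cite{Lo}, enters any $\mathcal G_\delta$ in a number of steps independent of $N$.

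\item {\it A jump in temperature or field.} Start in equilibrium at $(\beta',h')$ and run heat-bath or Metropolis dynamics at $(\beta,h)$. Relative entropy does not increase, and $|\sigma\cdot J\sigma|\le(2+o(1))N$. Therefore
\[
\Delta(t)\le\Delta(0)\le2|\beta-\beta'|+2|\beta h-\beta'h'|+o(1).
\]
Equation (\ref{one}) thus bounds the deviation at all times, with no further hypothesis.
\end{itemize}

\section{Discussion}\label{s7}

Reference \cite{BCKP} interprets the equality of the staggered distributions as a similarity between the regions visited while ageing and those that dominate the partition function. The inequalities above explain this similarity. At zero temperature, no near ground state has a different staggered distribution, and no two of them have a different staggered overlap. At positive temperature the exceptions carry exponentially small Gibbs weight. A system whose free energy relaxes must look like equilibrium in this respect, whichever states it visits.

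This also changes what the numerical agreement found in Ref.~\cite{BCKP} can test. At equal times the agreement follows from relaxation of the free energy, so it does not by itself confirm weak ergodicity breaking or dynamical ultrametricity. Conversely, by (\ref{one}), a persistent deviation would prove that the free energy stays above its equilibrium value.

Two questions are not answered here. We have not proved that $\Delta(t)$ and $I(t_1,t_2)$ vanish after a quench from infinite temperature. Nor have we treated the staggered response. It depends on the dynamical rule as well as on the law of the configurations, and it would be needed to identify the fluctuation-dissipation ratio with $x(q)$.

\appendix
\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove (\ref{guerra}). Let $\varphi(s)=N^{-1}\E\log\sum_{\alpha,V}w_\alpha e^{L_s}$.

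Without their prefactors $b$ and $\beta\sqrt{1-s}$, the first three terms of (\ref{L}) have covariances $N$ times
\[
\tfrac12\|\bR_{12}\|^2,\qquad\tfrac12\|\Lambda(u_{\alpha_1\wedge\alpha_2})\|^2,\qquad\Tr\bR_{12}\Lambda(u_{\alpha_1\wedge\alpha_2}).
\]
Differentiating in $s$ and integrating by parts, they combine into a square, as in Ref.~\cite{Gu}.

One further term arises, because the source depends on $J$. Denote by $\partial_M$ the derivative in $J$ along a symmetric matrix $M$. Then
\[
\E[\Tr(JM)\,O]=\frac2N\,\E\,\partial_MO,\qquad\partial_M\Gamma=\Gamma M\Gamma .
\]
We apply this to $\frac12\dot b\,\E\la\Tr JV_1V_1^T\ra$, with $M=V_1V_1^T$. The source contributes
\[
\epsilon(s)\,\dot b\,\re{\sum_\ell}^*\,\E\la\Tr W\bG_{\ell1}\bG_{1\ell}\ra .
\]
Since $\Lambda(1)-\Lambda(u_K)$ is $1-u_K$ times the identity, we get
\begin{equation}
\dot\varphi=\frac{\beta^2}4\left[n(1-u_K)^2-\cD\right]+\re\left(\dot\epsilon(s)\tr W\bG+\epsilon(s)\,\dot b\,\tr W\bG\bG\right). \label{A1}
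\end{equation}

The end points follow from the cascade formula \cite{Pan}. It states that $\E\log\sum_\alpha w_\alpha e^{O_K(\alpha)}=O_0$, where
\[
O_j=\zeta_j^{-1}\log\E_j\,e^{\zeta_jO_{j+1}}
\]
and $\E_j$ averages the increments at depth $j+1$.

At $s=1$ the spins decouple from $\alpha$. Using $\zeta\,d\|\Lambda\|^2=2n\,u\,x\,du$, we find
\begin{equation}
\varphi(1)=\ov F+\epsilon\re\theta\hat\nu_q+\frac{n\beta^2}2\int_0^{u_K}u\,x(u)\,du . \label{A2}
\end{equation}

At $s=0$ the source vanishes. Dropping the constraint on the overlap gives an upper bound in which the sites decouple. Each spin contributes $\log2\cosh v=\Phi(u_K,v)-\beta^2(1-u_K)/2$. For $n=1$ the recursion reproduces $\Phi$.

For $n=2$, the fields acting on $\sigma_i$ and $\tau_i$ have variance $u$ and covariance $\min(u,q)$. Above $q$ their increments are independent, and the recursion gives $\Phi(u_j,v)+\Phi(u_j,v')$. Below $q$ they share the same increment $Z$, and the Cauchy-Schwarz inequality gives
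\[
\frac2{x_j}\log\E\,e^{\frac{x_j}2\left[\Phi(u_{j+1},v+\beta Z)+\Phi(u_{j+1},v'+\beta Z)\right]}\le\Phi(u_j,v)+\Phi(u_j,v').
\]
Since $\Phi$ is even in $v$, the sign of the field on $\tau$ is immaterial. In all cases,
\begin{equation}
\varphi(0)\le n\Phi(0,\beta h)-\frac{n\beta^2}2(1-u_K). \label{A3}
\end{equation}
Equations (\ref{A1})--(\ref{A3}) give (\ref{guerra}), because $\frac12(1-u_K)-\frac14(1-u_K)^2=\frac12\int_{u_K}^1u\,du$.

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We prove (\ref{loop}). Let $m_N=N^{-1}\Tr\Gamma$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}m_N\le C/N^2$. Integration by parts gives $z\,\ov{m_N}=1+\ov{m_N^2}+O(C/N)$. Therefore
\[
(\ov{m_N}-m)(z-m-\ov{m_N})=O(C/N).
\]
The second factor has imaginary part at least $\eta$, so $\ov{|m_N-m|}\le C/N$.

Since $z\Gamma=1+J\Gamma$, we have $z\bG_{12}-\bR_{12}=V_1^TJ\Gamma V_2$. An entry of this matrix is $v\cdot J\Gamma v'$, where $v$ and $v'$ are columns of $V_1$ and $V_2$, of norm at most $\sqrt2$. We insert it in $\tr\bX\bA(z\bG-\bR)$ and integrate the explicit $J$ by parts. There are three contributions.

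\begin{itemize}
\item The derivative of the adjacent $\Gamma$ gives $m_N\,v\cdot\Gamma v'+N^{-1}v\cdot\Gamma^2v'$. This equals $m\,v\cdot\Gamma v'$ up to an error of mean size $C/N$.

\item On any other factor the derivative acts as $N^{-1}\partial_M$, where $M=v(\Gamma v')^T+(\Gamma v')v^T$ has norm at most $C$, and $\partial_M$ is extended linearly to complex $M$. The kernels $\bA$ and $\bg$ do not depend on $J$. A factor $\bG$ in $\bX$ contributes $O(C/N)$.

\item The Gibbs weight gives
\[
{\sum_\ell}^*\,\frac1N\,\partial_ML_s(\ell)={\sum_\ell}^*\left[b\;v\cdot V_\ell V_\ell^T\,\Gamma v'+O(C\epsilon)\right],
\]
where the error comes from the source. The main term is the corresponding entry of $b\sum^*_\ell\bR_{1\ell}\bG_{\ell2}$.
\end{itemize}
The entries of $\bA$ are bounded by $C(1+\beta)$, and those of $\bX$ by $C$. Hence
\begin{equation}
\tr\bX\bA(z\bG-\bR)=\tr\bX\bA(m\bG+b\bR\bG)+\mathcal E,
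\end{equation}
with $\mathcal E$ bounded as in (\ref{loop}). Substituting $z-m=1/m$ and $\bR=\bQ+\bD$, we obtain
\[
\tr\bX\bA(1/m-b\bQ)\bG=\tr\bX\bA\bQ+\tr\bX\bA\bD+b\,\tr\bX\bA\bD\bG+\mathcal E .
\]
By (\ref{gg}), the product rules for $\bA$ and $\bQ$ may be used inside these traces. This is (\ref{loop}).

\section*{Appendix C}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

Here $\beta\ge1$. We first prove (\ref{low}). The point is that two replicas are typically close to each other at low temperature.

The probability that $k_{12}\le j$ is $\zeta_j$. Therefore
\[
\E\la\Tr(\Lambda(1)-\bQ_{12})\ra=\Tr\chi(0)\le4/\beta .
\]
By (\ref{fQ}), $\|\bg_{11}-\bg_{12}\|\le C\Tr(\Lambda(1)-\bQ_{12})$. Also $\|V_1-V_2\|^2=2\Tr(\Lambda(1)-\bR_{12})$. It follows that
\begin{equation}
\E\left\la\|\bg_{11}-\bg_{12}\|^2+\|V_1-V_2\|^2\right\ra\le C\left(1/\beta+\sqrt\cD\right). \label{C1}
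\end{equation}

Symmetrising in two replicas gives
\[
\tr W\bG\bG=\tfrac12\,\E\left\la\Tr\,(V_1WV_1^T-V_2WV_2^T)\,\Gamma\,(V_1V_1^T-V_2V_2^T)\,\Gamma\right\ra .
\]
This is bounded by $C\,\E\la\|V_1-V_2\|^2\ra$, which proves the second inequality in (\ref{low}).

The first inequality is trivial if $\beta\sqrt\cD>1$, since its left-hand side is at most $C$. Suppose then that $\beta\sqrt\cD\le1$. Insert (\ref{A}) in (\ref{loop}), with $\bX=W$. Apart from $\mathcal E$, every term is at most $C\beta\sqrt\cD$, except for $b^2m\tr W\bg\bD\bG$. Since $\bD$ vanishes on the diagonal,
\[
\tr W\bg\bD\bG=-\E\left\la\Tr W\left(\bg_{11}\bD_{12}\bG_{21}+\bg_{21}\bD_{12}\bG_{22}-2\,\bg_{31}\bD_{12}\bG_{23}\right)\right\ra .
\]
The three coefficients add up to zero, so we may subtract $\bg_{11}\bD_{12}\bG_{22}$ from each product. The Cauchy-Schwarz inequality and (\ref{C1}) then bound the trace by $C\sqrt{\cD/\beta}$. This completes the proof of (\ref{low}).

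\medskip

We now prove (\ref{ent}). The argument uses the classical expression for the entropy of the Parisi solution \cite{SoDu}; sharper information in zero field is given in Ref.~\cite{Ch}.

The function $\psi(T)=Tp(1/T,h)$ is convex, with $\psi(0)=-e_0$. Hence both quantities in (\ref{ent}) are at most $\psi'(T+)$.

In terms of $\gamma=x/T$ and $\Psi(u,v)=T\Phi(u,v/T)$, the Parisi equation and functional are
\[
\partial_u\Psi=-\tfrac12\left(\Psi''+\gamma\Psi'^2\right),\qquad T\mathcal P=\Psi(0,h)-\tfrac12\int_0^1u\,\gamma\,du .
\]
Let $q_M$ be the top of the support of $dx$. For $T'>T$ we bound $\psi(T')$ from above with the trial function $\gamma'=\min(\gamma,1/T')$.

On $[q_M,1]$ the equation is solved explicitly. Including its share of the integral, this interval leaves at $u=q_M$ the datum
\[
T'\log2\cosh(v/T')+\frac{(1-q_M)^2}{4T'} .
\]
On $[0,q_M)$ we have $\gamma<1/T$, so $\gamma-\gamma'$ has $L^1$ norm $o(T'-T)$ there. The functional is Lipschitz in $\gamma$, so this difference does not contribute to the derivative.

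The second derivative of the datum in $T'$ is bounded uniformly in $v$. Linearising the equation in the datum gives the backward equation of the diffusion $TX$. With $\mu=\tanh X_{q_M}$ and $\mathsf h$ the binary entropy, we obtain
\[
\psi'(T+)\le\E\,\mathsf h\!\left(\frac{1-|\mu|}2\right)-\frac{\beta^2}4(1-q_M)^2 .
\]
Put $r=1-q_M$, which equals $\E(1-\mu^2)$ by (\ref{opt}). The function $\mathsf h$ is concave, and increasing on $[0,1/2]$. The first term is therefore at most $\mathsf h(r/2)\le\frac r2\log(2e/r)$.

Let $\ell=\log(2e\beta^2)>1$. If $r\le\beta^{-2}$, the bound is at most $\ell/2\beta^2$. Otherwise it is at most $r\ell/2-\beta^2r^2/4\le\ell^2/4\beta^2$. In both cases (\ref{ent}) follows.

\end{document}
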